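\documentclass[10pt, leqno]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[On Wilf's conjecture]{On Wilf's conjecture and the values of the complementary Bell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(n,k)$ be the Stirling numbers of the second kind. Wilf's conjecture asserts that
$$f(n)=\sum_{k=0}^{n}(-1)^kS(n,k)$$
vanishes only at $n=2$, and $2$-adic methods leave room for one exception. By a $3$-adic argument we show that an exception must be congruent to $153939782$ modulo $368050176$. We also prove that $f$ takes no value more than four times, and that $f(n)=1$ only for $n=0,3,4$. Finally, for all but $O((\log X)^2)$ integers $n\le X$, we determine $\log|f(n)|$ to within $O((\log n)^3)$ and show that $f(n)$ repeats no earlier term.
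\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_k=x(x-1)\cdots(x-k+1)$. The Stirling number $S(n,k)$, which counts the partitions of an $n$-element set into $k$ blocks, is determined by $x^n=\sum_kS(n,k)(x)_k$. The \emph{complementary Bell numbers} are
$$f(n):=\sum_{k=0}^n(-1)^kS(n,k),\qquad n\ge0,$$
and they begin
\begin{center}
$1$, $-1$, $0$, $1$, $1$, $-2$, $-9$, $-9$, $50$, $267$, $413$, $-2180$, $-17731$, $-50533$, $110176$, $\dotsc$
\end{center}

According to a conjecture of Wilf, $n=2$ is the only zero of this sequence. Yang \cite{yang} found an asymptotic estimate for $f(n)$ and deduced that there are $O(X^{2/3})$ zeros up to $X$. Murty and Sumner \cite{ms} showed that every zero is $2$ modulo $3$. The strongest result known is the following. The congruence in it is due to De Wannemacker, Laffey and Osburn \cite{dlo}. The uniqueness is due to Alexander \cite{al}, An \cite{an}, and Amdeberhan, De Angelis and Moll \cite{adm}; see also the account of De Angelis and Marcello \cite{dm}.

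\begin{thm}\label{known}
At most one $n>2$ satisfies $f(n)=0$, and any such $n$ is congruent to $2$ or $2944838$ modulo $3145728=2^{20}\cdot3$.
\end{thm}

\noindent The first of these two classes is ruled out in \cite{an,adm,dm}. The second contains a genuine $2$-adic zero, so no power of $2$ can eliminate it. We bring in the prime $3$ and remove $116$ of its $117$ subclasses modulo $2^{20}\cdot3^3\cdot13$.

\begin{thm}\label{main}
If $n>2$ and $n\not\equiv153939782\bmod368050176$, then $f(n)\ne0$.
\end{thm}

Subbarao and Verma \cite[Problem 5.7]{sv} asked, more generally, whether $f$ takes each value only finitely often, and whether $1$ and $-9$ are its only repeated values. Campbell \cite{cam} recently answered the first question affirmatively. He also remarked, without giving a proof or a constant, that his approach yields a uniform bound. We obtain a bound that is within one of the best possible. Its case $c=0$ is the uniqueness statement of Theorem \ref{known}.

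\begin{thm}\label{values}
For every integer $c$, the equation $f(n)=c$ has at most four solutions. It has at most two if $c\equiv0\bmod8$, and at most one if $c\equiv2$ or $4\bmod8$. The solutions of $f(n)=1$ are exactly $n=0,3,4$.
\end{thm}

Our last theorem replaces non-vanishing by a lower bound of the right size. It also answers the second question of Subbarao and Verma outside a very thin set. Let $W_n$ be the solution of $We^W=-n$ with $0<\Im W<\pi$, and put
$$M(n):=n\Re\Bigl(W_n-1+\frac1{W_n}\Bigr)=n\bigl(\log n-\log\log n-1+o(1)\bigr).$$

\begin{thm}\label{size}
There is an absolute constant $A$ such that, for every $X\ge2$, all but at most $A(\log X)^2$ of the integers $2\le n\le X$ have the following two properties.\\
$(i)$ $\bigl|\log|f(n)|-M(n)\bigr|\le A(\log n)^3$.\\
$(ii)$ $f(n)\ne f(m)$ for all $m<n$.
\end{thm}

We do not prove Wilf's conjecture itself: one possible exception remains (see Remark \ref{limit}). Nor do we decide whether some value is taken four times.

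Section 2 develops a $p$-adic estimate, applies it with $p=2$ and $p=3$, and proves Theorem \ref{main}. The residues needed there can be found by hand and are listed in the Appendix. Section 3 treats the other values of $f$ and contains the proof of Theorem \ref{values}. In Section 4 we prove Theorem \ref{size} by combining the saddle point method with an auxiliary polynomial. Section 5 records the consequences for the three problems considered in \cite{dlo}.

\section{Proof of Theorem 1.2}

The plan is to expand $f$ in a Newton series along suitable arithmetic progressions and to find a dominant term, as in Skolem's method. Following Rota's treatment of the Bell numbers \cite{rota}, let $L:\Z[x]\to\Z$ be the linear map with $L((x)_k)=(-1)^k$, so that $L(x^n)=f(n)$. Define the Charlier polynomials $C_k$ by
$$\Phi(t):=\sum_{k\ge0}C_k\frac{t^k}{k!}=e^t(1+t)^x,\qquad\text{that is,}\qquad C_k=\sum_{j=0}^k\binom kj(x)_j.$$
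They form a $\Z$-basis of $\Z[x]$ and satisfy
\begin{equation}\label{rec}
xC_k=C_{k+1}+(k-1)C_k-kC_{k-1}.
\end{equation}
Since $L((1+t)^x)=e^{-t}$, we have $L(C_0)=1$ and $L(C_k)=0$ for $k\ge1$. For a prime $p$, let $v_p$ be the $p$-adic valuation, and define the \emph{weight} of $P=\sum a_kC_k\in\Z[x]$ by
$$w_p(P):=\min_k\Bigl(v_p(a_k)+\tfrac12v_p(k!)\Bigr)\ge0.$$
The next lemma is a convenient substitute for congruences of the kind proved in \cite{car,lps} for the Bell numbers, and for the matrix estimates of \cite{an,dm}.

\begin{lem}\label{weight}
For $P,Q\in\Z[x]$ we have $v_p(L(P))\ge w_p(P)$ and
$$w_p(P+Q)\ge\min(w_p(P),w_p(Q)),\qquad w_p(PQ)\ge w_p(P)+w_p(Q).$$
\end{lem}

\begin{proof}
Only the last inequality needs proof, and it suffices to take $P=C_i$ and $Q=C_j$. Comparing coefficients in $\Phi(s)\Phi(t)=e^{-st}\Phi(s+t+st)$ gives
$$C_iC_j=\sum(-1)^r\frac{i!\,j!}{r!\,m!\,a!\,b!}\,C_{m+a+b},$$
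where the sum is over $r,m,a,b\ge0$ with $r+m+a=i$ and $r+m+b=j$. If $\lambda$ is the coefficient in one term and $k=m+a+b$, then
$$\frac{\lambda^2\,k!}{i!\,j!}=\frac{i!}{r!\,m!\,a!}\cdot\frac{j!}{r!\,m!\,b!}\cdot\frac{k!}{a!\,b!}$$
is an integer. Hence $v_p(\lambda)+\frac12v_p(k!)\ge\frac12v_p(i!)+\frac12v_p(j!)$.
\end{proof}

\begin{rem}\label{dd}
Suppose that $\varphi(t)=\sum_k\beta_k(t)_k$ for all integers $t\ge0$, with rational $\beta_k$. The $j$th divided difference of $(t)_k$ at distinct integers is an integer. It equals $0$ if $k<j$ and $1$ if $k=j$. So the $j$th divided difference of $\varphi$ at $j+1$ distinct non-negative integers is a finite sum
$$\beta_j+\sum_{k>j}m_k\beta_k,\qquad m_k\in\Z.$$
If $j\ge1$ and $v_p(\beta_j)<v_p(\beta_k)$ for all $k>j$, this sum is never zero. In that case $\varphi$ takes no value more than $j$ times.
\end{rem}

We start with $p=2$. The expansion \eqref{F} below also appears in \cite{cam}. The explicit bounds come from the finer congruence \eqref{bk}.

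\begin{pro}\label{two}
Let $0\le r\le11$, and restrict $f$ to the integers $n\equiv r\bmod12$.\\
$(i)$ If $r\not\equiv2\bmod3$, then $f(n)\equiv f(r)\bmod4$ and $f$ is injective.\\
$(ii)$ If $r=2,5,8,11$, then $f(n)\equiv f(r)\bmod8$ and $f$ takes each value at most $2,4,1,1$ times, respectively.
\end{pro}

\begin{proof}
Put $z=x^{12}-5$. By \eqref{rec}, the coefficients of $C_0,\dots,C_7$ in $z$ are
$$-17736,\ \ 68264,\ \ 20956,\ \ -308000,\ \ 272426,\ \ 113982,\ \ -157982,\ \ -26532.$$
Their $2$-adic valuations are $3,3,2,5,1,1,1,2$. Since $v_2(k!)\ge7$ for $k\ge8$, we get $w_2(z)\ge5/2$. The binomial theorem applied to $x^{12}=1+(4+z)$ gives
\begin{equation}\label{F}
F_r(t):=f(r+12t)=\sum_{k\ge0}\beta_k(t)_k,\qquad k!\,\beta_k=L\bigl(x^r(4+z)^k\bigr).
\end{equation}
By Lemma \ref{weight}, $(4+z)^k-4^k$ has weight at least $2k+\frac12$. Therefore
\begin{equation}\label{bk}
k!\,\beta_k\equiv4^kf(r)\bmod2^{2k+1}.
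\end{equation}
For $k\ge1$ we have $v_2(k!)\le k-1$. Hence $v_2(\beta_k)\ge k+1$, and $v_2(\beta_k)\ge k+2$ if $f(r)$ is even. As $f(r)$ is even exactly for $r=2,5,8,11$, the congruences in $(i)$ and $(ii)$ follow. For the multiplicities we use Remark \ref{dd}.

If $f(r)$ is odd, then $v_2(\beta_1)=2$ by \eqref{bk}, and we take $j=1$.

If $r=8$ or $11$, the values in the Appendix give $\beta_1=f(r+12)-f(r)\equiv8\bmod16$, and again we take $j=1$.

If $r=2$, then $2\beta_2=f(26)-2f(14)+f(2)\equiv32\bmod64$. Thus $v_2(\beta_2)=4$, and we take $j=2$.

If $r=5$, note that $(4+z)^4-256=256z+96z^2+16z^3+z^4$ has weight at least $10$. Hence $24\beta_4\equiv256f(5)=-512\bmod1024$. Thus $v_2(\beta_4)=6$, and we take $j=4$.
\end{proof}

Now let $p=3$. Modulo $3$ and $C_3=x^3+2x+1$, we have $x^3\equiv x-1$ and $x^9\equiv x-2$, so that $x^{13}\equiv x(x-1)(x-2)\equiv-1$. Hence $y:=-x^{13}-1$ has weight at least $1/2$, and
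$$V:=-x^{39}-1=3y+3y^2+y^3$$
has weight at least $3/2$. Put $h(n):=(-1)^nf(n)$. For $0\le r\le38$ we obtain
$$H_r(t):=h(r+39t)=\sum_{k\ge0}\gamma_k(t)_k,\qquad k!\,\gamma_k=(-1)^rL(x^rV^k).$$
For $k\ge1$ we have $v_3(k!)\le(k-1)/2$, so $v_3(\gamma_k)\ge k+\frac12$, and therefore
\begin{equation}\label{gk}
v_3(\gamma_k)\ge k+1.
\end{equation}
By Remark \ref{dd} it follows that, for $t\ne t'$,
\begin{equation}\label{H}
H_r(t)\equiv h(r)\bmod9,\qquad\frac{H_r(t)-H_r(t')}{t-t'}\equiv\gamma_1=h(r+39)-h(r)\bmod27\Z_3.
\end{equation}
This determines the $3$-adic valuation of $f(n)$ in the class $n\equiv2\bmod3$, which contains all the zeros.

\begin{pro}\label{three}
There is a $3$-adic integer $\xi\equiv11\bmod27$ such that, for all $n\equiv2\bmod3$,
$$v_3(f(n))=\begin{cases}
1+v_3(n-2)&\text{if }n\equiv2\bmod39,\\
2&\text{if }n\equiv20\bmod39,\\
1&\text{if }n\equiv32\bmod39,\\
1+v_3(n-\xi)&\text{if }n\equiv35\bmod39,\\
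0&\text{otherwise.}
\end{cases}$$
\end{pro}

\begin{proof}
Write $n=r+39t$ with $r\in\{2,5,\dots,38\}$. We use \eqref{H} and the table in the Appendix throughout. The table shows that $3\mid f(r)$ only for $r=2,20,32,35$, and that $f(32)\equiv3\bmod9$. This settles the third and fifth cases.

For $r=2$ we have $H_2(0)=0$ and $\gamma_1=-f(41)\equiv-9\bmod27$. Thus $v_3(H_2(t))=2+v_3(t)=1+v_3(n-2)$.

For $r=20$ we have $h(20)\equiv h(59)\equiv9\bmod27$. Thus $\gamma_1\equiv0\bmod27$, and $H_{20}(t)\equiv9\bmod27$ for every $t$.

For $r=35$ we have $h(35)\equiv-36$ and $h(74)\equiv27\bmod81$, so $\gamma_1\equiv9\bmod27$. The map $t\mapsto H_{35}(t)/9$ is therefore integer valued and preserves $3$-adic distances. It extends to an isometry of $\Z_3$, which is onto because it permutes each $\Z/3^k\Z$. Let $\tau$ be its zero and put $\xi=35+39\tau$. Then
$$v_3(H_{35}(t))=2+v_3(t-\tau)=1+v_3(n-\xi).$$
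By \eqref{H} and continuity, $h(74)=H_{35}(1)=(1-\tau)q$ with $q\equiv9\bmod27$. Hence $1-\tau\equiv3\bmod9$. So $\tau\equiv7\bmod9$ and $\xi\equiv308\equiv11\bmod27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n>2$ and $f(n)=0$. Theorem \ref{known} gives $n\equiv2$ or $2944838\bmod3145728$. To exclude the first class, write $n=2+12t$ and use \eqref{F}. We have $v_2(\beta_1)=v_2(110176)=5$, $v_2(\beta_2)=4$, and $v_2(\beta_k)\ge5$ for $k\ge3$. Therefore
$$0=F_2(t)/t\equiv16(t-1)\bmod32\Z_2.$$
So $t$ is odd, and $n\equiv2944838\bmod3145728$.

By Proposition \ref{three}, $n\equiv35\bmod39$ and $n=\xi$, whence $n\equiv308\bmod351$. The two moduli have least common multiple $368050176$, and
$$153939782=2944838+48\cdot3145728=308+438574\cdot351.$$
The result follows.
\end{proof}

\begin{rem}\label{limit}
A counterexample to Wilf's conjecture must equal both the $3$-adic integer $\xi$ and the $2$-adic zero described in \cite{dm}. The conjecture would follow if either of these were shown not to be a positive integer, but we cannot prove this. By the Chinese remainder theorem, the remaining class contains integers close to both, so congruences modulo $2^a3^b$ alone cannot finish the proof.
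\end{rem}

\section{Other values}

The same expansions control the equation $f(n)=c$ for every $c$.

\begin{proof}[Proof of Theorem \ref{values}]
By Proposition \ref{two} and the values of $f(0),\dots,f(11)$, the solutions of $f(n)=c$ are distributed as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$c$&$n\bmod12$&Solutions at most\\
\hline
$1\bmod4$&$0,3,4,10$&one in each class\\
$3\bmod4$&$1,6,7,9$&one in each class\\
$0\bmod8$&$2$&two\\
$2\bmod8$&$8$&one\\
$4\bmod8$&$11$&one\\
$6\bmod8$&$5$&four\\
\hline
\end{tabular}
\end{center}

It remains to treat $c=1$. Since $f(0)=f(3)=f(4)=1$, a further solution would satisfy $n\equiv10\bmod12$, and so $h(n)=1$. Write $n=r+39t$ with $r\in\{1,4,\dots,37\}$. By \eqref{H} we have $h(r)\equiv1\bmod9$, and the Appendix shows that $r=1$ or $4$. In both cases $H_r(0)=1$.

If $r=1$, then $\gamma_1=h(40)-1\equiv-36\bmod81$, so $v_3(\gamma_1)=2$. If $r=4$, then $h(4),h(43),h(82)$ are congruent to $1,28,55$ modulo $81$, so $v_3(\gamma_1)=3$ and $v_3(\gamma_2)\ge4$. In either case $H_r$ is injective by \eqref{gk} and Remark \ref{dd}. Hence $n=1$ or $4$, contrary to $n\equiv10\bmod12$.
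\end{proof}

In the next section we will also need to bound the repetitions at a given distance. Recall Strassmann's theorem: a nonzero series $\sum a_jt^j$ over $\Z_2$ with $a_j\to0$ has at most $j_0$ zeros in $\Z_2$, counted with multiplicity, where $j_0$ is the largest index at which $v_2(a_j)$ is minimal.

\begin{pro}\label{shift}
For each $d\ge1$, the number of solutions of $f(m+d)=f(m)$ is bounded by a constant independent of $d$.
\end{pro}

\begin{proof}
We first show that the equation cannot hold for all $m=r+12t$, $t\ge0$. Take a prime $p>\max(12,d)$. Then $C_p\equiv x^p-x+1\bmod p$, and this Artin--Schreier polynomial is irreducible over $\F_p$. By Lemma \ref{weight}, $L$ induces a nonzero linear form on the field $\F_p[x]/(C_p)=\F_p(\theta)$, where $\theta$ is the class of $x$. The field has prime degree and $\theta^{12}\notin\F_p$, so the powers of $\theta^{12}$ span it. As $\theta^r(\theta^d-1)\ne0$, we get $L(x^{r+12t}(x^d-1))\not\equiv0\bmod p$ for some $t$.

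Since $v_2(\beta_k)\ge k+1$ for $k\ge1$, formula \eqref{F} defines $F_r$ as a nonconstant power series over $\Z_2$ whose coefficients tend to $0$. For $0\le r,r'\le11$, the series
$$G(t,s):=F_{r'}(t+s)-F_r(t)$$
is then nonzero, and its coefficients also tend to $0$. If $G(t,s_0)$ vanishes identically in $t$ for some $s_0\in\Z_2$, we may divide $G$ by $s-s_0$ and obtain a series of the same kind. By Strassmann's theorem, applied to a nonzero coefficient of some $t^j$, this can be repeated only finitely often. Thus $G=Q(s)G_1(t,s)$, where $Q$ is a polynomial and $G_1(t,s_0)$ is a nonzero series in $t$ for every $s_0\in\Z_2$.

Modulo $2^k$, the series $G_1(t,s_0)$ depends only on $s_0\bmod2^k$. Its index $j_0$ is therefore a locally constant function of $s_0$, and is bounded because $\Z_2$ is compact.

Given $d$ and $r$, write $r+d=r'+12s_0$. The solutions $m=r+12t$ are zeros of $G(t,s_0)$, and $Q(s_0)\ne0$ by the first paragraph. So they are zeros of $G_1(t,s_0)$. There are only $144$ pairs $(r,r')$, and the proposition follows.
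\end{proof}

\section{Proof of Theorem 1.4}

There are two steps. We first refine the saddle point analysis of \cite{yang} to show that $f(n)$ can be small only if a certain holomorphic function is very close to an integer at $\log n$. We then count such $n$ with an auxiliary polynomial, in the manner of Bombieri and Pila \cite{bp} and Masser \cite{mas}.

The map $W\mapsto W+\log W$ is injective on $\Re W>0$, since its derivative has positive real part there. By Rouch\'e's theorem, for $|\arg u|<\pi/4$ and $|u|$ large, the equation
$$W+\log W=u+i\pi$$
defines a holomorphic function $W(u)=u+O(\log|u|)$. For real $u$ we have $\Im W+\arg W=\pi$, so $0<\Im W<\pi$ and $\Im W\to\pi$ as $u\to\infty$. In particular $W(\log n)=W_n$. Put $E:=W-1+1/W$. Then
\begin{equation}\label{E}
E'=1-\frac1W,\qquad E''=\frac1{W(W+1)},\qquad\overline{E(\bar u)}=E(u-2\pi i).
\end{equation}
In what follows, $\ell$ is a large real number and $D$ is the disc $|u-\ell|\le\ell/2$. All implied constants are absolute, and $o(1)$ refers to $\ell\to\infty$.

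\begin{lem}\label{saddle}
There is a holomorphic function $\Lambda(u)=e^uE(u)+O(\log\ell)$ on $D$ such that, for every integer $n$ with $u=\log n\in D$,
$$(-1)^nf(n)=e^{\Re\Lambda(u)}\bigl(\sin\Im\Lambda(u)+O(e^{-\ell^4})\bigr).$$
\end{lem}

\begin{proof}
Dobi\'nski's formula reads $f(n)=e\sum_k(-1)^kk^n/k!$, and $\Gamma$ has residue $(-1)^k/k!$ at $-k$. The residue theorem, applied to a sector about the negative real axis, gives
$$(-1)^nf(n)=\frac e\pi\Im I,\qquad I=\int z^n\Gamma(z)\,dz,$$
where the integral runs from $0$ to $\infty$ along any ray with argument in $(\pi/2,\pi)$. Put $W=W(u)$ and $\zeta=e^u/W$, and choose the ray $z=-\zeta t=e^Wt$, $t>0$. Note that $\Re\zeta>0$ and $-\Im\zeta\gg n/\ell^2$.

Define $\mu$ by $\Gamma(1+y)=\sqrt{2\pi y}\,(y/e)^ye^{\mu(y)}$, with $\mu(y)\to0$ as $y\to+\infty$. From the reflection formula
$$\Gamma(z)=\frac{-2\pi i\,e^{i\pi z}}{(1-e^{2\pi iz})\,\Gamma(1-z)}$$
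and the identity $\log\zeta=W-i\pi$, we obtain
\begin{equation}\label{I}
I=i\sqrt{2\pi\zeta}\;e^{nE(u)}\int_0^\infty\frac{\exp\bigl(\Psi(t)-\mu(\zeta t)\bigr)}{1-e^{-2\pi i\zeta t}}\,\frac{dt}{\sqrt t},
\end{equation}
where
$$\Psi(t):=e^u(\log t-t+1)-\zeta\,(t\log t-t+1).$$

For $t>0$ we have $t\log t-t+1\ge0$ and $|1-e^{-2\pi i\zeta t}|\ge1-e^{-t}\ge t/(1+t)$. Also $e^{-\mu(y)}$ is bounded on $\Re y>0$. So the integrand is $O\bigl((1+t)t^{-3/2}(te^{1-t})^n\bigr)$. In the range $|t-1|>\ell^3/\sqrt n$ we have $(te^{1-t})^{n-2}\le e^{-\ell^6/4}$, and this range contributes $O(e^{-\ell^6/4})$.

In the remaining range, $1-e^{-2\pi i\zeta t}=1+O(e^{-\ell^4})$. There we replace $\mu$ by the truncated Stirling series
$$\mu^*(y):=\sum_{1\le j\le\ell^4}\frac{B_{2j}}{2j(2j-1)y^{2j-1}},$$
where the $B_{2j}$ are Bernoulli numbers. Let $|y|\ge e^{\ell/3}$. Since $|B_{2j}|\le j^{2j}$, the $j$th term of Stirling's series has modulus at most $e^{-j\ell/4}$ for $j\le\ell^4+1$. Hence $\mu^*(y)=o(1)$, whatever the argument of $y$. If $\Re y>0$, the remainder after $j-1$ terms is at most $2^j$ times the modulus of the $j$th term \cite[\S5.11(ii)]{dlmf}, and so $|\mu(y)-\mu^*(y)|\le e^{-\ell^4}$.

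For \emph{complex} $u\in D$, keep the formulas for $\zeta$ and $\Psi$ and define
$$J(u):=\int_{-\ell^3}^{\ell^3}\exp\bigl(\Psi(t)-\mu^*(\zeta t)\bigr)\,\frac{dv}{\sqrt t},\qquad t=1+ve^{-u/2}.$$
Here $|t-1|\le\ell^3e^{-\ell/4}$ and $|\zeta t|\ge e^{\ell/3}$, so $J$ is holomorphic. By Taylor's formula, its integrand is $(1+o(1))\exp(-(1+1/W)v^2/2)$, uniformly in $u$ and $v$. Thus $J=\sqrt{2\pi}+o(1)$ on $D$. For $u=\log n$, the estimates above show that the integral in \eqref{I} equals $n^{-1/2}(J(u)+O(e^{-\ell^4}))$. We may therefore take
$$\Lambda(u):=e^uE(u)-\tfrac12\log W(u)+\log J(u)+\log\bigl(ie\sqrt{2/\pi}\bigr).\qedhere$$
\end{proof}

Put $\kappa(u):=\bigl(\Lambda(u)-\overline{\Lambda(\bar u)}\bigr)/(2\pi i)$. This function is holomorphic on $D$ and equals $\Im\Lambda(u)/\pi$ for real $u$. By \eqref{E},
$$\kappa(u)=e^u\psi(u)+O(\log\ell),\qquad\psi(u):=\int_0^1E'(u-2\pi is)\,ds,$$
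with $\psi(u)=1+o(1)$ and $\psi'(u)=(1+o(1))u^{-2}$. Hence $|\kappa|\le2e^{3\ell/2}$ on $D$. On the disc $|u-\ell|\le\ell/8$ we have $\Re\psi'\ge1/(2\ell^2)$. So if $u\ne u'$ lie in that disc and $e^u=e^{u'}=m\ge e^\ell$, then
\begin{equation}\label{sep}
|\kappa(u)-\kappa(u')|\ge\pi m/\ell^2-O(\log\ell)>2.
\end{equation}

We also need a standard interpolation estimate.

\begin{lem}\label{interp}
Let $0<\delta\le\rho\le1/4$ and $0<\eta\le1$. Let $g$ be holomorphic with $|g|\le B$ on $|z|\le1$. Suppose that $|g|\le\varepsilon$ at $K$ points of $[-\delta,\delta]$ whose mutual distances are at least $\eta$. Then, for $|z|\le\rho$,
$$|g(z)|\le2B\Bigl(\frac{\rho+\delta}{1-\delta}\Bigr)^K+K\varepsilon\eta^{-K}.$$
\end{lem}

\begin{proof}
The second term bounds the Lagrange polynomial $P$ of $g$ at the given points $z_j$. The first bounds Hermite's remainder
$$g(z)-P(z)=\frac1{2\pi i}\int_{|s|=1}\frac{g(s)}{s-z}\prod_{j=1}^K\frac{z-z_j}{s-z_j}\,ds.\qedhere$$
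\end{proof}

\begin{pro}\label{count}
Let $\delta=e^{-3000}/3$. For large $\ell$, there are fewer than $\ell^2$ integers $n$ such that $|\log n-\ell|\le\delta\ell/2$ and $\kappa(\log n)$ is within $e^{-4\ell^3}$ of an integer.
\end{pro}

\begin{proof}
Suppose that $n_1,\dots,n_K$ are such integers, where $K=\lceil\ell^2\rceil$, and let $k_j$ be the integer nearest to $\kappa(\log n_j)$. Put $d=\lfloor\ell/100\rfloor$ and $T=\lfloor(d+1)^2/2\rfloor$, so that $\ell^2/20000-1\le T\le K$.

We have $n_j,|k_j|\le e^{2\ell}$. By Siegel's lemma, there is a nonzero $R\in\Z[Y,Z]$, of degree at most $d$ in each variable and with coefficients bounded by $(d+1)^2e^{4d\ell}$, such that $R(n_j,k_j)=0$ for $j\le T$. For $|Y|,|Z|\le e^{2\ell}$, both $|R|$ and $|\partial R/\partial Z|$ are at most
$$(d+1)^5e^{8d\ell}\le B:=e^{\ell^2/10}.$$
So $g(u):=R(e^u,\kappa(u))$ is bounded by $B$ on $D$, and
\begin{equation}\label{close}
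|g(\log n_j)-R(n_j,k_j)|\le\varepsilon:=Be^{-4\ell^3}\qquad(1\le j\le K).
\end{equation}
We apply Lemma \ref{interp} twice in the variable $z=2(u-\ell)/\ell$, with $\eta=e^{-2\ell}$. Note that $K\varepsilon\eta^{-K}=o(1)$.

First use the points $\log n_j$ with $j\le T$, and take $\rho=\delta$. For every $j\le K$ this gives
$$|g(\log n_j)|\le2B(3\delta)^T+o(1)=o(1).$$
By \eqref{close}, all the integers $R(n_j,k_j)$ vanish. We may therefore use all $K$ points, with $\rho=1/4$, and we find that
\begin{equation}\label{small}
|g(u)|\le2B\cdot2^{-K}+o(1)<1\qquad\text{for }|u-\ell|\le\ell/8.
\end{equation}

Now choose an integer $m\in[e^\ell,e^\ell+d+1]$ for which $R(m,Z)$ is not the zero polynomial. The $d+1$ points $u_j=\log m+2\pi ij$, $0\le j\le d$, lie in the disc $|u-\ell|\le\ell/8$. By \eqref{sep}, the unit discs centred at the numbers $\kappa(u_j)$ are disjoint, so one of them contains no root of $R(m,Z)$. The leading coefficient of $R(m,Z)$ is a nonzero integer. For this $j$ we thus have $|g(u_j)|=|R(m,\kappa(u_j))|\ge1$, which contradicts \eqref{small}.
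\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Let $\ell$ run through the large powers of $1+\delta/2$. The intervals $[\ell,(1+\delta/2)\ell]$ cover all large values of $\log n$, and the sum of $\ell^2$ over $\ell\le\log X$ is $O((\log X)^2)$. If $\log n$ lies in such an interval, Lemma \ref{saddle} gives
\begin{equation}\label{asy}
|f(n)|=e^{M(n)+O(\log\ell)}\bigl|\sin\pi\kappa(\log n)+O(e^{-\ell^4})\bigr|.
\end{equation}
The last factor is at least $e^{-4\ell^3}$ unless $n$ is one of the integers counted in Proposition \ref{count}. This proves the assertion about $(i)$.

Next suppose that $n$ is large and satisfies $(i)$, and that $f(m)=f(n)$ for some $m<n$. Then $m$ is large as well. By \eqref{asy}, $\log|f(m)|\le M(m)+O(\log\log m)$, and so
$$M(n)-M(m)=O((\log n)^3).$$
By \eqref{E} we have $M'(s)=\Re W(\log s)\ge\frac12\log s$ for large real $s$. It follows first that $m>n/2$, and then that $n-m=O((\log n)^2)$. By Proposition \ref{shift}, each value of $n-m$ occurs a bounded number of times. Hence there are $O((\log X)^2)$ such $n\le X$.
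\end{proof}

\section{Applications}

We return to the three settings of \cite[Section 4]{dlo}, where the identities quoted below are discussed.

\subsection{Graph theory}
Let $T(n)$ be the bipartite graph on $\{1,\dots,n\}\cup\{1',\dots,n'\}$ in which $i$ is joined to $j'$ when $i>j$. Its matching polynomial is $\sum_k(-1)^kS(n,n-k)X^{2n-2k}$, whose value at $X=1$ is $(-1)^nf(n)$. Theorem \ref{main} gives the following.

\begin{cor}
If $n>2$ and $n\not\equiv153939782\bmod368050176$, then the matching polynomial of $T(n)$ does not vanish at $1$.
\end{cor}

\subsection{Multiplicative partition functions}
Define $a_m$ by $\prod_{k\ge2}(1-k^{-s})=\sum_ma_mm^{-s}$. If $m$ is a product of $n$ distinct primes, then $a_m=f(n)$, and Theorem \ref{values} applies.

\begin{cor}
For squarefree $m>1$, the value of $a_m$ leaves at most four possibilities for the number of prime factors of $m$. Moreover, $a_m=1$ exactly when this number is $3$ or $4$.
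\end{cor}

\subsection{$p$-adic sums}
Let $\alpha_k=\sum_{n\ge1}n^kn!\in\mathbb{Q}_p$. Murty and Sumner \cite{ms} showed that if $\alpha_0$ is irrational, then $\alpha_k$ differs by an integer from $\pm f(k+1)\alpha_0$. Theorem \ref{main} then yields the following.

\begin{cor}
If $\alpha_0$ is irrational, then so is $\alpha_k$ for every $k\ge2$ with $k\not\equiv153939781\bmod368050176$.
\end{cor}

\section*{Appendix}

Besides the terms listed in the Introduction, Proposition \ref{two} uses
$$f(20)=-9816860358,\quad f(23)=5592543175252,\quad f(26)=-2848115497132448.$$

For the residues modulo $81$, note that $L(\Phi(s)\Phi(t))=e^{-st}$. Thus $L(C_jC_k)=0$ for $j\ne k$, and $L(C_k^2)=(-1)^kk!$. In particular, $L(x^nC_9)$ is divisible by $9!$, and hence by $81$. Now
\begin{multline*}
C_9=x^9-27x^8+330x^7-2310x^6+9975x^5\\-26817x^4+43238x^3-37590x^2+13209x+1,
\end{multline*}
and so
\begin{multline*}
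f(n+9)\equiv27f(n+8)-6f(n+7)-39f(n+6)-12f(n+5)+6f(n+4)\\+16f(n+3)+6f(n+2)-6f(n+1)-f(n)\bmod81.
\end{multline*}
This recurrence produces the table below, in which the entry in row $a$ and column $b$ is $f(a+b)$ modulo $81$.

\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|r|rrrrrrrrrrrrr|}
\hline
&0&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
0&$1$&$-1$&$0$&$1$&$1$&$-2$&$-9$&$-9$&$-31$&$24$&$8$&$7$&$8$\\
13&$11$&$16$&$36$&$-31$&$-13$&$23$&$-36$&$9$&$-32$&$-12$&$28$&$5$&$-23$\\
26&$37$&$26$&$30$&$-5$&$-20$&$4$&$-33$&$-15$&$-40$&$36$&$-40$&$28$&$8$\\
39&$8$&$-35$&$36$&$-37$&$-28$&$2$&$18$&$18$&$-5$&$-15$&$-26$&$11$&$10$\\
52&$-2$&$2$&$-36$&$4$&$40$&$-14$&$-18$&$-9$&$-40$&$3$&$-19$&$4$&$-4$\\
65&$-37$&$1$&$-39$&$14$&$-7$&$32$&$-30$&$-21$&$4$&$27$&$13$&$-37$&$28$\\
78&$37$&$17$&$36$&$-35$&$-26$&&&&&&&&\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{al} N. C. Alexander, \emph{Non-vanishing of Uppuluri--Carpenter numbers}, preprint.

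\bibitem{adm} T. Amdeberhan, V. De Angelis and V. H. Moll, \emph{Complementary Bell numbers: arithmetical properties and Wilf's conjecture}, Advances in Combinatorics, Springer, 2013, 23--56.

\bibitem{an} J. An, \emph{Wilf conjecture}, arXiv:0807.2150.

\bibitem{bp} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{cam} J. M. Campbell, \emph{The finitude of the fibers of the complementary Bell numbers}, arXiv:2608.00575.

\bibitem{car} L. Carlitz, \emph{Congruences for generalized Bell and Stirling numbers}, Duke Math. J. \textbf{22} (1955), 193--205.

\bibitem{dm} V. De Angelis and D. Marcello, \emph{Wilf's conjecture}, Amer. Math. Monthly \textbf{123} (2016), 557--573.

\bibitem{dlo} S. De Wannemacker, T. Laffey and R. Osburn, \emph{On a conjecture of Wilf}, J. Combin. Theory Ser. A \textbf{114} (2007), 1332--1349.

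\bibitem{lps} W. F. Lunnon, P. A. B. Pleasants and N. M. Stephens, \emph{Arithmetic properties of Bell numbers to a composite modulus I}, Acta Arith. \textbf{35} (1979), 1--16.

\bibitem{mas} D. Masser, \emph{Rational values of the Riemann zeta function}, J. Number Theory \textbf{131} (2011), 2037--2046.

\bibitem{ms} M. R. Murty and S. Sumner, \emph{On the $p$-adic series $\sum_{n=1}^\infty n^k\cdot n!$}, Number Theory, CRM Proc. Lecture Notes \textbf{36}, Amer. Math. Soc., 2004, 219--227.

\bibitem{dlmf} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{rota} G.-C. Rota, \emph{The number of partitions of a set}, Amer. Math. Monthly \textbf{71} (1964), 498--504.

\bibitem{sv} M. V. Subbarao and A. Verma, \emph{Some remarks on a product expansion: an unexplored partition function}, Symbolic Computation, Number Theory, Special Functions, Physics and Combinatorics, Kluwer, 2001, 267--283.

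\bibitem{yang} Y. Yang, \emph{On a multiplicative partition function}, Electron. J. Combin. \textbf{8} (2001), R19.

\end{thebibliography}

\end{document}
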